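# A short proof of the Berezin criterion for Toeplitz operators on Bergman spaces with doubling weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Guo, Hong and Yan proved that a Toeplitz operator with a BMO symbol is bounded on a Bergman space with a two-sided doubling weight exactly when a Berezin-type transform of the symbol is bounded. We prove a stronger statement directly from the definition of the weight. The only results quoted are Schur's test and the classical Forelli–Rudin estimate. The same lemmas give their four other principal theorems and answer their closing question on Hankel operators.

## 1. Introduction

### Setting

Let $\omega\ge0$ be integrable on $[0,1)$, extended radially to the unit disc $\mathbb D$, with $\widehat\omega(z)=\int_{|z|}^1\omega(s)\,ds>0$. Throughout, $\omega\in\mathcal D$. This means that, for some $C,C',N>1$,
$$C'\,\widehat\omega\Big(1-\frac{1-s}{N}\Big)\le\widehat\omega(s)\le C\,\widehat\omega\Big(\frac{1+s}2\Big),\qquad 0\le s<1.$$
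Iterating these inequalities gives exponents $0<a\le b$ such that
$$\Big(\frac{1-t}{1-s}\Big)^b\lesssim\frac{\widehat\omega(t)}{\widehat\omega(s)}\lesssim\Big(\frac{1-t}{1-s}\Big)^a,\qquad 0\le s\le t<1.\tag{1}$$

Write $d\omega=\omega\,dA$, where $dA$ is normalized area measure. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $d\omega$, and $A^p_\omega$ is the space of analytic functions in $L^p_\omega$. With $\omega_x=\int_0^1s^x\omega(s)\,ds$, the Bergman projection is
$$P\phi(z)=\int K(z\bar\zeta)\phi(\zeta)\,d\omega(\zeta),\qquad K(\xi)=\sum_{n\ge0}\kappa_n\xi^n,\quad \kappa_n=\frac1{2\omega_{2n+1}}.$$
For $f\in L^1_\omega$ and $g\in H^\infty$, put $T_fg=P(fg)$ and $H_fg=fg-P(fg)$. The Berezin-type transform is
$$B_\alpha f(w)=\frac{\int f(z)\,|1-\bar wz|^{-2\alpha-4}\,d\omega(z)}{\int|1-\bar wz|^{-2\alpha-4}\,d\omega(z)},\qquad\alpha>-1.$$

Let $\beta$ be the Bergman metric, with discs $D(z,r)$. Set
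$$\delta(z)=1-|z|^2,\qquad W=\delta\,\widehat\omega,\qquad \rho=1+\beta,\qquad \ell(z)=\log\frac e{1-|z|}.$$
Each of $\delta,\widehat\omega,W,\ell$ varies by a bounded factor on Bergman discs of a fixed radius. There is $r_0$ such that
$$\omega(D(z,r))\asymp W(z)\quad\text{for each fixed } r\ge r_0.\tag{2}$$
The upper bound follows from (1). For the lower bound, put $s=(1+|z|)/2$. The sector $s\le|\zeta|\le1-(1-s)/N$, $|\arg\zeta-\arg z|\le1-|z|$, has measure $\gtrsim W(z)$ and lies within bounded distance of $z$.

Fix any $r>r_0$, write $D(z)=D(z,r)$, and define
$$Ef(z)=\frac1{\omega(D(z))}\int_{D(z)}f\,d\omega,\qquad \mathrm{MO}f(z)=E\big(|f-Ef(z)|\big)(z).$$
The space $\mathrm{BMO}^1_\omega$ consists of those $f\in L^1_\omega$ with $\|f\|_*=\sup\mathrm{MO}f<\infty$. The space $\mathrm{BMO}^p_\omega$ of [4] is defined by $L^p$ oscillations, for any radius $r\ge r_0$. By Hölder's inequality it is contained in $\mathrm{BMO}^1_\omega$.

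**Theorem 1.** *Let $\omega\in\mathcal D$, $1<p<\infty$ and $f\in\mathrm{BMO}^1_\omega$. Fix any $\alpha>-1$ with $2\alpha+3>b$. The following are equivalent:*

*(i) $T_f$ is bounded on $A^p_\omega$;*

*(ii) $B_\alpha f$ is bounded;*

*(iii) $Ef$ is bounded.*

### Previous results and what is new

Zorboska [16] proved the criterion on the unweighted Bergman space. For $\omega\in\mathcal D$, the best result I know is the main theorem of Duan, Guo, Hong and Yan [4, Theorem 1]: if $f\in\mathrm{BMO}^p_\omega$, then $T_f$ is bounded on $A^p_\omega$ if and only if $B_\alpha f$ is bounded for all $\alpha>\alpha_0(\omega,p)$. Theorem 1 contains it, with a larger symbol class and an explicit threshold independent of $p$. The later preprint [5] treats such symbols through weakly localized operators, using the pointwise kernel estimates of [11].

The proof in [4] uses:

- the decomposition $\mathrm{BMO}=\mathrm{BA}+\mathrm{BO}$ from [7];
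- a lattice characterization of $\mathrm{BA}$;
- two Berezin-type characterizations of BMO, which need a perturbation lemma for weights;
- a Carleson embedding theorem and two theorems on Toeplitz operators with positive symbols.

We keep Zorboska's idea of controlling the averages of $|f|$, but quote none of these results. They are replaced by one application of Tonelli's theorem,
$$\int\phi\,|G|\,d\omega\lesssim\int (E\phi)\,|G|\,\frac{\widehat\omega}{\delta}\,dA\qquad(\phi\ge0,\ G\text{ analytic}).$$
The point is that $E\phi$ need not be bounded. The choice $\phi=|f-Ef(w)|$ shows that $B_\alpha f-Ef$ is bounded, without splitting the symbol. The choice $\phi=|f|$ bounds the operator.

Section 2 contains the entire proof, including the boundedness of $P$. Sections 3 and 4 are not needed for it. They reprove Theorems 2–5 of [4] and show that $H_f:A^1_\omega\to L^1_\omega$ is bounded for every symbol in logarithmic BMO. This last statement is listed in [4] as open even in the unweighted case.

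We quote two textbook facts [15, Chapter 3].

- **Forelli–Rudin estimate.** If $s>-1$ and $\gamma>0$, then $\int\delta(z)^s|1-\bar wz|^{-2-s-\gamma}\,dA(z)\lesssim\delta(w)^{-\gamma}$.
- **Schur's test.** A symmetric kernel $k\ge0$ defines a bounded operator on $L^p_\omega$ if, for some positive $h$, we have $\int k(z,\cdot)h^q\,d\omega\lesssim h(z)^q$ for both $q=p$ and $q=p'$.

## 2. Proof of Theorem 1

Let $d\lambda=\delta^{-2}dA$ be the Möbius invariant measure, and put $d\nu=W\,d\lambda$.

**Lemma 1.** *Let $u=|G|^q$, with $G$ analytic and $q>0$, and let $\phi\ge0$ be measurable. Then*
$$\text{(a)}\ \ \int\phi u\,d\omega\lesssim\int (E\phi)\,u\,d\nu,\qquad\qquad\text{(b)}\ \ \int u\,d\nu\lesssim\int u\,d\omega.$$

*Proof.* (a) Subharmonicity and Möbius invariance give $u(\zeta)\lesssim\int_{D(\zeta)}u\,d\lambda$. By Tonelli's theorem and (2),
$$\int\phi u\,d\omega\lesssim\int u(z)\Big(\int_{D(z)}\phi\,d\omega\Big)d\lambda(z)\asymp\int (E\phi)\,u\,d\nu.$$

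(b) The circular means of $u$ increase with the radius, so it suffices to compare the two measures on the sets $\{|z|>s\}$. By (1),
$$\nu(|z|>s)\lesssim\int_s^1\frac{\widehat\omega(t)}{1-t}\,dt\lesssim\widehat\omega(s)\lesssim\widehat\omega\Big(\frac{1+s}2\Big)\le\omega(|z|>s).\qquad\square$$

The argument for (a) is Luecking's technique [6]. Part (b) is known; see [7].

**Lemma 2.** *Let $c>b+1$ and*
$$e_w(z)=\frac1{W(w)}\Big(\frac{\delta(w)}{1-\bar wz}\Big)^c.$$
*For each $m\ge0$, uniformly in $w$,*
$$\int\rho(z,w)^m|e_w(z)|\,d\nu(z)\lesssim1\qquad\text{and}\qquad\|e_w\|_1\asymp1.$$

*Proof.* Take $0<\varepsilon<\min(a,c-1-b)$. We have
$$\rho(z,w)^m\lesssim\Big(\frac{|1-\bar wz|^2}{\delta(z)\delta(w)}\Big)^\varepsilon,\qquad\frac{\widehat\omega(z)}{\widehat\omega(w)}\lesssim\sum_{t\in\{a,b\}}\Big(\frac{\delta(z)}{\delta(w)}\Big)^t.$$
The first holds because $\beta$ grows like the logarithm of the quotient shown, and the second is (1). Hence the integral is at most a constant times
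$$\sum_{t\in\{a,b\}}\delta(w)^{c-1-t-\varepsilon}\int\frac{\delta(z)^{t-1-\varepsilon}}{|1-\bar wz|^{c-2\varepsilon}}\,dA(z),$$
which is bounded by the Forelli–Rudin estimate.

Lemma 1(a) with $\phi=1$ now gives $\|e_w\|_1\lesssim1$. The reverse bound follows from (2), since $|e_w|\asymp1/W(w)$ on $D(w)$. $\square$

The next lemma involves no symbol and is known [7, 8]. We include a short proof. Multiplication by $1-\xi$ is a device from [10], and the Schur test function is that of [7]. As usual, $M_q(t,\cdot)$ denotes the $L^q$ mean on the circle of radius $t$.

**Lemma 3.** *The projection $P$ is bounded on $L^p_\omega$ for $1<p<\infty$. Moreover,*
$$M_1(t,K')\lesssim\frac1{(1-t)\widehat\omega(t)},\qquad M_1(t,K)\lesssim\frac1{\widehat\omega(t)},\qquad\int|K(z\bar\zeta)|\,d\omega(\zeta)\lesssim\ell(z).\tag{3}$$

*Proof.* Since $\omega_x=\int_0^1\widehat\omega(y^{1/x})\,dy$ and $\widehat\omega(s^2)\lesssim\widehat\omega(s)$, we have $\omega_{x/2}\lesssim\omega_x$. Since $x(1-s^2)s^{x/2}\le4$, it follows that $x(\omega_x-\omega_{x+2})\le4\omega_{x/2}\lesssim\omega_x$. Thus the $n$th Taylor coefficient of $(1-\xi)K'(\xi)$ is
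$$(n+1)\kappa_{n+1}-n\kappa_n=\kappa_{n+1}\Big(1+n\,\frac{\omega_{2n+1}-\omega_{2n+3}}{\omega_{2n+1}}\Big)\asymp\kappa_{n+1}.$$

For the first estimate we may assume $t\ge1/2$. Then $\omega_{2n+3}\ge t^{(2n+3)/4}\widehat\omega(t^{1/4})\gtrsim t^{n/2}\widehat\omega(t)$. By Cauchy–Schwarz and Parseval,
$$M_1(t,K')^2\le M_2\Big(t,\frac1{1-\xi}\Big)^2M_2\big(t,(1-\xi)K'\big)^2\lesssim\frac1{1-t}\sum_{n\ge0}\frac{t^n}{\widehat\omega(t)^2}.$$
This is the first estimate. Integrating it in the radius and using the upper bound in (1) gives the second.

Now let $0\le\sigma<1$. Use $\widehat\omega(|z|s)\ge\max(\widehat\omega(z),\widehat\omega(s))$ and substitute $y=\widehat\omega(s)$ to get
$$\int|K(z\bar\zeta)|\,\widehat\omega(\zeta)^{-\sigma}d\omega(\zeta)\lesssim\int_0^{\widehat\omega(0)}\frac{y^{-\sigma}\,dy}{\max(\widehat\omega(z),y)}.$$
The right side is $\lesssim\ell(z)$ if $\sigma=0$, and $\lesssim\widehat\omega(z)^{-\sigma}$ if $\sigma>0$. Schur's test applies with $h=\widehat\omega^{-1/(pp')}$. $\square$

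Below, $\psi$ always denotes a bounded function with compact support in $\mathbb D$. Such functions suffice to compute $L^p_\omega$ norms by duality. We have $P\psi\in H^\infty$, and Fubini's theorem gives $\langle P\phi,\psi\rangle=\langle\phi,P\psi\rangle$ for $\phi\in L^1_\omega$.

**Proof of Theorem 1.**

*(ii) ⇔ (iii).* If $\beta(z,z')\le r-r_0$, then $D(z,r_0)\subset D(z)\cap D(z')$. Average the inequality
$$|Ef(z)-Ef(z')|\le|f-Ef(z)|+|f-Ef(z')|$$
over $D(z,r_0)$. By (2), the left side is $\lesssim\mathrm{MO}f(z)+\mathrm{MO}f(z')$.

Any two points can be joined by such steps $z=z_0,\dots,z_n=w$ along a geodesic, with $n\lesssim\rho(z,w)$. This standard chaining gives
$$E\big(|f-Ef(w)|\big)(z)\lesssim\sum_{j=0}^n\mathrm{MO}f(z_j)\lesssim\|f\|_*\,\rho(z,w).\tag{4}$$
Take $c=2\alpha+4$, so that $B_\alpha f(w)=\int f|e_w|\,d\omega\big/\|e_w\|_1$. Lemma 1(a), (4) and Lemma 2 give
$$|B_\alpha f(w)-Ef(w)|\lesssim\int|f-Ef(w)|\,|e_w|\,d\omega\lesssim\|f\|_*\int\rho(\cdot,w)|e_w|\,d\nu\lesssim\|f\|_*.$$

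*(iii) ⇒ (i).* The function $E|f|\le|Ef|+\|f\|_*$ is bounded. For $g\in H^\infty$, Lemma 1, Hölder's inequality and Lemma 3 give
$$|\langle T_fg,\psi\rangle|\le\int|f|\,|g\,P\psi|\,d\omega\lesssim\|g\,P\psi\|_1\lesssim\|g\|_p\|\psi\|_{p'}.$$

*(i) ⇒ (iii).* By the first step, it suffices to bound $B_\alpha f$ for the single value $\alpha=b$. Let $k(z)=\big(\delta(w)/(1-\bar wz)\big)^{b+2}$. Lemma 2 with $c=q(b+2)$ gives $\|k\|_q^q\asymp W(w)$ for each $q\ge1$. Hence
$$|B_bf(w)|=\frac{|\langle T_fk,k\rangle|}{\|k\|_2^2}\le\|T_f\|\,\frac{\|k\|_p\|k\|_{p'}}{\|k\|_2^2}\lesssim\|T_f\|.$$
The equality uses
$$\langle P\phi,h\rangle=\langle\phi,h\rangle\qquad(\phi,\,P\phi\in L^1_\omega,\ h\text{ analytic near }\overline{\mathbb D}).\tag{5}$$
For $h=z^n$, this follows by integrating over circles, since $P\phi=\sum\kappa_n\langle\phi,z^n\rangle z^n$. The general case follows by uniform convergence. $\blacksquare$

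## 3. Locally integrable symbols

Let $f\in L^1_{\rm loc}(d\omega)$. For $0<s<1$ and an interval $J$ with $|J|\le2\pi(1-s)$, put $S(s,J)=\{te^{i\theta}:s<t<1,\ \theta\in J\}$. Integrals involving $f$ are understood as limits of integrals over $\{|z|<t\}$ as $t\to1$. This agrees with the Lebesgue integral whenever the latter exists. Assume that the integrals of $f$ over the sets $S(s,J)$ exist, and put
$$\eta(s)=\sup_J\frac{\big|\int_{S(s,J)}f\,d\omega\big|}{(1-s)\widehat\omega(s)}\times\begin{cases}1,&p>1,\\ \ell(s),&p=1.\end{cases}$$

**Theorem 2** ([4, Theorems 2 and 3]). *Let $1\le p<\infty$. If $\eta$ is bounded, then $T_f$ is well defined and bounded on $A^p_\omega$. If $\eta(s)\to0$ as $s\to1$, then $T_f$ is compact.*

The conditions and the integration by parts come from [12, 14]. Cauchy's estimates replace the Littlewood–Paley formula used in [4].

*Proof.* Cut each annulus $1-2^{-k}\le|z|<1-2^{-k-1}$, $k\ge0$, into $2^{k+1}$ equal sectors $Q$. Then $\nu(Q)\asymp W$ on $Q$. Put
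$$\epsilon_Q=\frac1{\nu(Q)}\sup_R\Big|\int_Rf\,d\omega\Big|<\infty,$$
where $R$ runs over the polar rectangles in $Q$. Let $\eta_Q=\epsilon_Q$ if $p>1$, and $\eta_Q=\epsilon_Q\sup_Q\ell$ if $p=1$.

Up to a null set, each $R$ is a difference $S(s_1,J)\setminus S(s_2,J)$, or a limit of such differences if it touches the origin. So the numbers $\eta_Q$ are bounded under the first hypothesis and tend to $0$ under the second.

The Euclidean $2^{-k-2}$-neighbourhood of $Q$ has Bergman diameter less than an absolute constant $d$. For analytic $g$, put $g^*(z)=\sup_{D(z,d)}|g|$. Then $g^*(z)^q\lesssim\int_{D(z,d+r)}|g|^q\,d\lambda$. Tonelli's theorem and Lemma 1(b) give
$$\int(g^*)^q\,d\nu\lesssim\|g\|_q^q.\tag{6}$$

Rescale the polar coordinates on $Q$ to $(x,y)\in[0,1]^2$. Let $F=g\bar h$ with $g,h$ analytic. By Cauchy's estimates, $F,F_x,F_y,F_{xy}$ are all $O(\inf_Qg^*h^*)$ on $Q$. Insert
$$F(x,y)=F(0,0)+\int_0^xF_x(x',0)\,dx'+\int_0^yF_y(0,y')\,dy'+\int_0^x\!\!\int_0^yF_{xy}(x',y')\,dy'dx'$$
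into $\int_RFf\,d\omega$. After Fubini's theorem, $f$ is integrated only over subrectangles of $R$. Therefore
$$\Big|\int_Rfg\bar h\,d\omega\Big|\lesssim\epsilon_Q\int_Qg^*h^*\,d\nu.$$

Let $U=\{s\le|z|<t\}$ with $t<1$. Sum this inequality over $R=U\cap Q$, with $h=P\psi$ and $\|\psi\|_{p'}\le1$. If $p>1$, then $\|h^*\|_{L^{p'}(\nu)}\lesssim1$ by (6) and Lemma 3. If $p=1$, then $h^*\lesssim\ell$ by (3). In both cases,
$$\|P(1_Ufg)\|_p^p\lesssim\sum_{Q\cap U\ne\emptyset}\eta_Q^p\int_Q(g^*)^p\,d\nu.$$

By (6), the operators $g\mapsto P(1_{\{|z|<t\}}fg)$ are uniformly bounded on $A^p_\omega$ and converge strongly as $t\to1$. Norm convergence implies pointwise convergence, so the limit is $T_f$. If $\eta_Q\to0$, the convergence is in operator norm. Each truncation is compact by Montel's theorem, because its value at $g$ has norm at most $C_t\sup_{|z|\le t}|g|$. $\blacksquare$

## 4. Toeplitz and Hankel operators on $A^1_\omega$

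The Bloch space $\mathcal B$ has norm $\|h\|_{\mathcal B}=|h(0)|+\sup\delta|h'|$. The space $\mathcal{LB}$ consists of analytic $f$ with $\sup\delta\ell|f'|<\infty$. For a radial weight $v$, let $K^v_w(z)=\sum\kappa_n^v(\bar wz)^n$ be its Bergman kernel. Fix $\gamma>0$ and put
$$\widetilde K_w=(1-|w|)^\gamma K_w^{v_\gamma},\qquad v_\gamma(z)=(1-|z|)^\gamma\omega(z).$$

**Theorem 3** ([4, Theorem 4]). *For $f\in A^1_\omega$, the following are equivalent: (i) $T_{\bar f}$ is bounded on $A^1_\omega$; (ii) $f\in H^\infty\cap\mathcal{LB}$; (iii) $\sup_w\|T_{\bar f}\widetilde K_w\|_1<\infty$.*

**Theorem 4.** *(a) If $f\in L^1_\omega$ and $\sup\,\ell\cdot\mathrm{MO}f<\infty$, then $H_f:A^1_\omega\to L^1_\omega$ is bounded.*

*(b) For $f\in A^1_\omega$, the operator $H_{\bar f}:A^1_\omega\to L^1_\omega$ is bounded if and only if $f\in\mathcal{LB}$.*

Part (b) contains [4, Theorem 5]; the unweighted case is due to Attele [2]. Part (a) covers $\mathrm{BMO}^p_{\omega,\log}$ for every $p\ge1$, and so answers the closing question of [4]. The corresponding results in [4, 13] require the $\mathrm{BO}_{\log}$ part of the symbol to be bounded.

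From now on, $e_w$ is formed with $c=b+2$. We use the following facts.

- $\int\rho(\cdot,w)|e_w|\,d\omega\lesssim1$, by Lemmas 1(a) and 2.
- $\ell\asymp\rho(0,\cdot)$. Hence $\ell\in L^1_\omega$ and $\ell(z)\lesssim\ell(w)\rho(z,w)$.
- If $h\in\mathcal B$, then $|h(z)-h(w)|\le\|h\|_{\mathcal B}\,\beta(z,w)$ and $|h|\lesssim\|h\|_{\mathcal B}\,\ell$.
- If $F\in A^1_\omega$, integration over circles gives $PF=F$ and $\int F\,d\omega=F(0)\,\omega(\mathbb D)$.
- The function $L_w(z)=\log\frac{2e}{1-\bar wz}$ satisfies $\operatorname{Re}L_w\ge1$, $|\operatorname{Im}L_w|\le\pi/2$, $\|L_w\|_{\mathcal B}\lesssim1$ and $L_w(w)\asymp\ell(w)$.

### Three auxiliary lemmas

The first is the familiar principle of testing on kernels; compare [1].

**Lemma 4.** *Let $\Lambda$ be integration against a finite complex measure on $\mathbb D$. For polynomials $g$,*
$$|\Lambda g|\lesssim\int|g(w)|\,|\Lambda e_w|\,d\nu(w),\qquad|\Lambda g|\le\int|g(w)|\,|\Lambda\widetilde K_w|\,d\omega(w).$$
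*Consequently, let $f\in L^1_\omega$ and let $X$ be $T_f$ or $H_f$. Then $X:A^1_\omega\to L^1_\omega$ is bounded if $\sup_w\|Xe_w\|_1<\infty$ or $\sup_w\|X\widetilde K_w\|_1<\infty$.*

*Proof.* Write $g=\sum g_nz^n$. The mean of $g(w)\Lambda K^v_w$ over $|w|=s$ is the finite sum $\sum g_n\kappa^v_ns^{2n}\Lambda(z^n)$. Its integral against $2sv(s)\,ds$ is $\Lambda g$. Thus
$$|\Lambda g|\le\int|g(w)|\,|\Lambda K_w^v|\,v(w)\,dA(w).$$
Take first $v=(c-1)\delta^{c-2}$, whose kernel is $(1-\bar wz)^{-c}$, and then $v=v_\gamma$.

For the consequence, take $\Lambda g=Xg(z)$, integrate in $z$, and use Lemma 1(b). This gives $\|Xg\|_1\lesssim\|g\|_1$ for polynomials. The Fejér means of $g\in H^\infty$ converge boundedly and pointwise to $g$, so Fatou's lemma extends the bound to $H^\infty$. $\square$

Put $G_w(z)=K'(\bar wz)$, so that $(P\phi)'(w)=\langle\phi,zG_w\rangle$.

**Lemma 5.** *Uniformly in $w$,*
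$$\|\widetilde K_w\|_1\lesssim1,\qquad\|G_w\|_1\lesssim\frac1{\delta(w)},\qquad\int\frac{|G_w|}{\ell}\,d\nu\lesssim\frac1{\delta(w)\ell(w)}.$$

*Proof.* Let $t=|w|$ and $\sigma>0$. By (1), and by splitting the last integral at $s=t$,
$$\int\frac{d\nu(z)}{(1-t|z|)^\sigma\,\widehat\omega(t|z|)}\lesssim\int_0^1\frac{(1-s)^{a-1}\,ds}{(1-ts)^{a+\sigma}}\lesssim(1-t)^{-\sigma}.\tag{7}$$

Integrating $v_\gamma$ over $[s,1-(1-s)/N]$ shows that $\widehat{v_\gamma}(s)\gtrsim(1-s)^\gamma\widehat\omega(s)$, and the reverse bound is trivial. So $v_\gamma$ satisfies (1) with exponents $a+\gamma$ and $b+\gamma$, and (3) applies to it. The first two claims now follow from Lemma 1(a), (3) and (7), with $\sigma=\gamma$ and $\sigma=1$ respectively.

For the third, use (3), (7) with $\sigma=1/2$, and
$$\ell(t)=\ell(ts)+\log\frac{1-ts}{1-t}\lesssim\ell(s)\Big(\frac{1-ts}{1-t}\Big)^{1/2}.\qquad\square$$

The next lemma is the form of the duality $(A^1_\omega)^*\simeq\mathcal B$ of [9] that we need.

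**Lemma 6.** *(a) If $\phi\in L^1_\omega$ and $|\langle g,\phi\rangle|\le\|g\|_1$ for all $g\in H^\infty$, then $\|P\phi\|_{\mathcal B}\lesssim1$.*

*(b) If $g\in A^1_\omega$, $h\in\mathcal B$, and one of them is bounded, then $|\langle g,h\rangle|\lesssim\|g\|_1\|h\|_{\mathcal B}$.*

*Proof.* (a) Take $g=1$ and $g=zG_w$, and use Lemma 5.

(b) By (1), $e_w(0)\lesssim\delta(w)$. Hence
$$|\langle e_w,h\rangle|\le\int|h-h(w)|\,|e_w|\,d\omega+|h(w)|\,e_w(0)\,\omega(\mathbb D)\lesssim\|h\|_{\mathcal B}.$$
Lemmas 4 and 1(b) give the claim for polynomials $g$. Fejér means extend it to bounded $g$. If $h$ is bounded, dilations extend it to all $g\in A^1_\omega$. $\square$

### Proof of Theorem 3

Lemmas 4 and 5 give (i) ⇔ (iii). The rest is the usual argument for multipliers of the Bloch space [3].

Assume (ii). The product rule gives $\|fh\|_{\mathcal B}\lesssim\|h\|_{\mathcal B}$. By Lemma 6, for $g\in H^\infty$,
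$$|\langle T_{\bar f}g,\psi\rangle|=|\langle g,fP\psi\rangle|\lesssim\|g\|_1\|P\psi\|_{\mathcal B}\lesssim\|g\|_1\|\psi\|_\infty.$$
This is (i).

Assume (i). By (5) and Lemma 6(b),
$$|\langle g,fL_w\rangle|=|\langle T_{\bar f}g,L_w\rangle|\lesssim\|g\|_1,\qquad g\in H^\infty.$$
So $\|fL_w\|_{\mathcal B}\lesssim1$ by Lemma 6(a). Evaluation at $w$ gives $|f(w)|\ell(w)\lesssim\ell(w)$, so $f\in H^\infty$. The product rule then gives
$$\delta(w)|f'(w)|L_w(w)\le\|fL_w\|_{\mathcal B}+\|f\|_\infty\|L_w\|_{\mathcal B}\lesssim1.\qquad\blacksquare$$

### Proof of Theorem 4

(a) The first inequality in (4) gives
$$E\big(\ell\,|f-Ef(w)|\big)(z)\lesssim\sum_{j=0}^n\frac{\ell(z)}{\ell(z_j)}\lesssim\rho(z,w)^2.$$
Since $Pe_w=e_w$, we have $H_fe_w=(I-P)\big((f-Ef(w))e_w\big)$. By (3) and Tonelli's theorem, $\|(I-P)\phi\|_1\lesssim\|\ell\phi\|_1$. Lemmas 1(a) and 2 therefore give
$$\|H_fe_w\|_1\lesssim\int\ell\,|f-Ef(w)|\,|e_w|\,d\omega\lesssim\int\rho(\cdot,w)^2|e_w|\,d\nu\lesssim1.$$
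Now apply Lemma 4.

(b) If $f\in\mathcal{LB}$, then $|f-f(z)|\lesssim1/\ell(z)$ on $D(z)$, so (a) applies to $\bar f$.

Conversely, suppose that $H_{\bar f}$ is bounded. We begin as in [2]. Let $g\in H^\infty$, and let $h$ be analytic near $\overline{\mathbb D}$ with $h(0)=0$. Since $P(\bar fg)\in A^1_\omega$, identity (5) gives $\langle H_{\bar f}g,h\rangle=0$, and the mean value property gives $\langle H_{\bar f}g,\bar h\rangle=\langle gh,f\rangle$. Thus
$$|\langle gh,f\rangle|=|\langle H_{\bar f}g,\bar h-h\rangle|\lesssim\|g\|_1\|\operatorname{Im}h\|_\infty.$$

Put $\Lambda g=\langle zg,f\rangle$. Applying this inequality to the pairs $(g,z)$ and $(zg,L_w-L_w(0))$ gives $|\Lambda(gL_w)|\lesssim\|g\|_1$. Also
$$\ell(w)\lesssim|L_w(z)|+\beta(z,w)\le|L_w(z)|\,\rho(z,w).$$
Taking $g=e_w/L_w$, we obtain
$$|\Lambda e_w|\lesssim\frac1{\ell(w)}\int\rho(\cdot,w)|e_w|\,d\omega\lesssim\frac1{\ell(w)}.$$
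By Lemma 4, $|\Lambda g|\lesssim\int|g|\,\ell^{-1}d\nu$ for polynomials, and hence for their uniform limits, such as $G_w$. Lemma 5 now gives
$$|f'(w)|=|\Lambda G_w|\lesssim\frac1{\delta(w)\ell(w)}.\qquad\blacksquare$$

## References

1. D. Agbor, D. Békollé, E. Tchoundja, *Bounded and compact operators on the Bergman space $L^1_a$ in the unit ball of $\mathbb C^n$*, J. Math. Anal. Appl. 388 (2012).
2. K. R. M. Attele, *Toeplitz and Hankel operators on Bergman one space*, Hokkaido Math. J. 21 (1992).
3. L. Brown, A. L. Shields, *Multipliers and cyclic vectors in the Bloch space*, Michigan Math. J. 38 (1991).
4. Y. Duan, K. Guo, J. Hong, F. Yan, *Toeplitz and Hankel operators on Bergman spaces with doubling weights*, arXiv:2609.23402.
5. Y. Duan, J. Hong, S. Wang, Z. Wang, *Localization and weighted theory on the Bergman spaces*, arXiv:2609.27713.
6. D. H. Luecking, *A technique for characterizing Carleson measures on Bergman spaces*, Proc. Amer. Math. Soc. 87 (1983).
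7. J. Á. Peláez, A. Perälä, J. Rättyä, *Hankel operators induced by radial Bekollé–Bonami weights on Bergman spaces*, Math. Z. 296 (2020); arXiv:1806.09854.
8. J. Á. Peláez, J. Rättyä, *Two weight inequality for Bergman projection*, J. Math. Pures Appl. 105 (2016), 102–130.
9. J. Á. Peláez, J. Rättyä, *Bergman projection induced by radial weight*, Adv. Math. 391 (2021).
10. J. Á. Peláez, J. Rättyä, *Bergman projection and BMO in hyperbolic metric – improvement of classical result*, arXiv:2207.01086.
11. A. Pennanen, J. Rättyä, S. Wang, F. Wu, *Optimal off-diagonal upper estimates for Bergman reproducing kernels*, arXiv:2607.19959.
12. J. Taskinen, J. Virtanen, *Toeplitz operators on Bergman spaces with locally integrable symbols*, Rev. Mat. Iberoam. 26 (2010), 693–706.
13. J. Taskinen, J. Virtanen, *Weighted BMO and Toeplitz operators on the Bergman space $A^1$*, J. Operator Theory 68 (2012), 131–140.
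14. F. Yan, D. Zheng, *Bounded Toeplitz operators on Bergman space*, Banach J. Math. Anal. 13 (2019), 386–406.
15. K. Zhu, *Operator Theory in Function Spaces*, 2nd ed., Amer. Math. Soc., 2007.
16. N. Zorboska, *Toeplitz operators with BMO symbols and the Berezin transform*, Int. J. Math. Math. Sci. 2003, no. 46.
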